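# Heterotic Little Strings of Large Flavor Rank: A Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Zotto, Liu and Oehlmann traced the flavor symmetry of a heterotic little string theory in F-theory to the frame lattice of an elliptic K3 surface. They bounded its rank by 18 and proposed a T-hexality among six theories that reach the bound. We determine which frame lattices occur, in every rank, and classify the two highest ranks. In rank 18 there are exactly 25 theories. They form three T-duality classes: the proposed hexality, which is thereby proved, a second hexality, and a class of thirteen theories. In rank 17 the degenerations fall into a Kodaira-like list, and we compute the Coulomb branch dimension and the 2-group structure constant of every entry.

## 1. Introduction and Summary

Little string theories (LSTs) are six dimensional systems that have a string scale but no dynamical gravity. Different LSTs can become equivalent on a circle. In F-theory an LST is engineered by a non-compact elliptic Calabi–Yau threefold $X$, and such a T-duality arises when $X$, possibly after flops, has a second elliptic fibration [3, 7]. Dual theories share the 5D Coulomb branch dimension $d$, the flavor rank, and the 2-group structure constants $\hat\kappa_{\mathscr R}$ and $\hat\kappa_{\mathscr P}$ [4, 5].

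The heterotic LSTs are those with $\hat\kappa_{\mathscr P}=2$. Del Zotto, Liu and Oehlmann [1, 2] showed that their threefolds are degenerations of elliptic K3 surfaces, and that the flavor symmetry is encoded in a negative definite lattice $W\subset II_{2,18}$. From an attractive K3 surface they obtained six quivers with flavor rank 18 and $(d,\hat\kappa_{\mathscr R})=(21,30)$. On the basis of this match they proposed that the six are T-dual. Further dualities, including twisted ones, were found in [5, 6]. To our knowledge the hexality has remained a proposal, and it was not known which lattices $W$ belong to an LST at all.

We work in the geometric setting of [1], made precise in Section 2. The *flavor lattice* $W$ is the part of the frame lattice that extends to divisors on $X$, and $T$ is its orthogonal complement in $II_{2,18}$. An LST is required to have $d\geq1$, which excludes the product of a K3 surface with a disc. We do not consider frozen singularities, or symmetries that are not realized by divisors. Put
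$$Q_3=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad Q_4=\begin{pmatrix}2&0\\0&2\end{pmatrix},$$
and let $V_3,V_4$ be the K3 surfaces with these transcendental lattices. The results are as follows.

1. **One K3 controls all duals (Lemma 1).** Flops cannot change the K3 fibration. This removes the caveat about the extended Kähler cone in [1, Section 1].

2. **Which flavor lattices occur (Theorem A).** *A primitive negative definite sublattice $W\subset II_{2,18}$ is the flavor lattice of an LST if and only if $T=W^\perp$ contains a nonzero null vector or a copy of $Q_3$ or $Q_4$.* In particular every such $W$ of rank at most 15 occurs.

3. **Flavor rank 18 (Theorem B).** *There are exactly 25 LSTs of flavor rank 18. They form the following three T-duality classes, the first of which is the hexality proposed in [1, 2].*

   | K3 fiber | $(d,\hat\kappa_{\mathscr R})$ | number of LSTs |
   |---|---|---|
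   | $V_3$ | $(21,30)$ | 6 |
   | $V_3$ | $(5,6)$ | 6 |
   | $V_4$ | $(10,12)$ | 13 |

   *Every genus-one fibration of these threefolds has a section.* Consequently only 16 of the 325 types of extremal elliptic K3 surfaces [17] give flavor lattices of LSTs.

4. **Flavor rank 17 (Theorem C).** *Every LST of flavor rank 17 appears in the table below, and every entry occurs. Here $\gamma$ is the monodromy on $T$. When $\gamma$ has finite order, the K3 periods grow like $u^{-\theta}$ near the degenerate fiber $u=0$.*

   | type | monodromy | $(d,\hat\kappa_{\mathscr R})$ |
   |---|---|---|
   | $\mathrm I_k$, $k\geq1$ | $\gamma\neq1$ unipotent | $(k+1,\ k+2)$ |
   | $\mathrm I_k^*$, $k\geq1$ | $-\gamma\ne1$ unipotent | $\big(\tfrac12(k+3)(k+6),\ k^2+6k+11\big)$ |
   | $\mathrm{II}$ | $\theta=1/6$ | $(2,3)$ |
   | $\mathrm{III}$ | $\theta=1/4$ | $(3,4)$ |
   | $\mathrm{IV}$ | $\theta=1/3$ | $(5,6)$ |
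   | $\mathrm I_0^*$ | $\theta=1/2$ | $(9,11)$ or $(10,12)$ |
   | $\mathrm{IV}^*$ | $\theta=2/3$ | $(20,29)$ or $(21,30)$ |
   | $\mathrm{III}^*$ | $\theta=3/4$ | $(30,52)$ |
   | $\mathrm{II}^*$ | $\theta=5/6$ | $(52,123)$ |

The closest precedents for Theorem C concern the particular lattices $T=U\oplus\langle2n\rangle$. Kooistra and Thompson [10] classified the singular fibers for $n=1$, in analogy with Kodaira's list. Doran, Harder, Novoseltsev and Thompson [9] described them for several small $n\geq2$. Theorem C covers every $T$ of rank three and includes isotrivial families. Its first row follows from the theory of Kulikov models [24, 25]. Our names for the types need not agree with those of [10].

The surfaces $V_3,V_4$, their automorphisms and their elliptic fibrations are known from [11–15]. Their special role for twists of Picard rank 20 has an arithmetic counterpart in [16]. The quotients we use are local versions of the Borcea–Voisin construction, whose elliptic fibrations are studied in [18]. We do not claim the individual quivers as new. They fit into the classification [3], and quivers like those of Section 5 appear in [7, 8]. What is new is the existence criterion, the completeness of the lists, and the proof of the dualities.

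Section 2 reduces the problem to the generic K3 fiber. Section 3 studies its monodromy and proves Theorem A. Sections 4 and 5 treat ranks 18 and 17. The appendix contains the toric data used in Section 4.

## 2. LSTs, 2-groups and the Generic K3 Fiber

In this section we fix the class of geometries and express the physical data through the generic fiber. Let $\Delta$ be a small disc with coordinate $u$. Let $K=\mathbb C\{u\}[u^{-1}]$ be the field of meromorphic germs, with valuation $\nu$.

An *F-theory model* consists of a blow-up $B$ of $\mathbb P^1\times\Delta$ over $u=0$ and a Weierstrass fibration
$$y^2=x^3+fx+g,\qquad f\in H^0(-4K_B),\quad g\in H^0(-6K_B),$$
with no point at which $(f,g)$ vanish to orders $(4,6)$. Write $\operatorname{div}u=\sum_I\ell_Iw^I$ on $B$. Let $\mathfrak g_I$ be the gauge algebra on $w^I$, as given by Tate's algorithm [19]. Then
$$d+1=\sum_I(1+\operatorname{rk}\mathfrak g_I),\qquad \hat\kappa_{\mathscr R}=\sum_I\ell_I\,h^\vee_{\mathfrak g_I},\tag{2.1}$$
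with $h^\vee=1$ for the trivial algebra [4].

Over a general curve through any point of $B$, the fibration restricts to a surface with Du Val singularities. The threefold therefore has compound Du Val singularities. It has a $\mathbb Q$-factorial terminal crepant model $X$, whose exceptional divisors map onto curves [20].

It follows that the components of the central fiber $X_0=\sum m_iE_i$ are the monodromy orbits in the Kodaira fibers over the $w^I$. Over $w^I$ there are $1+\operatorname{rk}\mathfrak g_I$ orbits, and their Kodaira multiplicities add up to $h^\vee_{\mathfrak g_I}$. We may thus evaluate (2.1) as
$$d+1=\#\{E_i\},\qquad \hat\kappa_{\mathscr R}=\sum_i m_i.\tag{2.2}$$
Two models are *T-dual* if their threefolds, as germs along $X_0$, are related by flops.

**The generic fiber.** Call a K3 surface $S$ over $K$ *admissible* if it has a 2-form $\omega$ with the following property. The form $\Omega=\omega\wedge du$ has order $\geq0$ along every divisor over $u=0$, on every model, and order $0$ along at least one. We call the divisors of order $0$ *crepant*. Since $X$ is terminal with trivial canonical class, its generic fiber is admissible and the crepant divisors are the $E_i$.

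**Lemma 1.** *Every Jacobian fibration on an admissible surface extends to a unique F-theory model. Two models are T-dual if and only if their generic fibers are isomorphic, up to a change of the coordinate $u$.*

*Proof.* The first part adapts an argument of Grassi [21]. Blow up the base until the minimal Weierstrass model, with $f\in H^0(4L)$ and $g\in H^0(6L)$, has no $(4,6)$ points [22]. The divisor of $\Omega$ is the pull-back of an effective divisor $Z\sim K_B+L$ supported over $u=0$. If $Z$ contained the whole fiber there would be no crepant divisor, since the threefold has canonical singularities. So the support of $Z$ is negative definite.

For general $c\in\mathbb C$ the divisor $\Lambda=\frac1{12}\operatorname{div}(f^3+cg^2)$ has multiplicity $<1$ at every point. Thus $(B,\Lambda)$ is terminal, and $K_B+\Lambda\sim_{\mathbb Q}Z$. The minimal model program contracts exactly the support of $Z$ and gives a pair $(B',\Lambda')$.

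Each contracted curve has negative coefficient in $\Lambda-Z$, hence positive discrepancy. So $(B',\Lambda')$ is terminal, which means that $B'$ is smooth and there are no $(4,6)$ points. On $B'$ we have $L=-K_{B'}$. The model is unique because the curves $w^I$ are the images of the crepant divisors.

The holomorphic functions on the germ of $X$ form the ring $\mathbb C\{u\}$, and they extend across sets of codimension two. A flop therefore preserves the map to $\Delta$, up to reparametrization. It induces a birational map of the generic K3 fibers, which is an isomorphism. Conversely, an isomorphism of generic fibers matches the crepant divisors. It is then an isomorphism in codimension one, hence a composite of flops [20]. ∎

The function $u$ is constant on every compact connected curve. So every genus-one fibration, in every chamber of the extended Kähler cone, comes from a fibration of $S$.

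**The lattices.** Let $H=H^2(X_u,\mathbb Z)$ and let $\gamma$ be the monodromy. The geometric Picard lattice $\overline M$ of $S$ is the Néron–Severi lattice of a very general fiber. Since $K$ has trivial Brauer group, $M=\operatorname{Pic}S$ is the $\gamma$-invariant part of $\overline M$. The fiber and the zero section give a splitting
$$M=U\oplus W,\qquad T=M^\perp\subset H,$$
which defines the flavor lattice. The signature of $T$ is $(2,18-\operatorname{rk}W)$.

As $M$ contains an ample class, no root of $\overline M$ is orthogonal to $M$. A general vector of positive square in $M_{\mathbb R}$ therefore lies in a $\gamma$-invariant Weyl chamber. The element of $\pm\mathrm{Weyl}(\overline M)$ that carries an invariant chamber to the ample cone is unique, so it commutes with $\gamma$. Two standard facts then hold over $K$ itself.

- **(F1)** Every splitting $M\cong U\oplus W'$ is realized by a Jacobian fibration with flavor lattice $W'$.
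- **(F2)** The integral variation of Hodge structure on the punctured disc determines $S$.

For (F2) one applies the polarized Torelli theorem. The polarized isomorphisms form a finite scheme over $K$, and a monodromy-invariant point of it is $K$-rational.

**Toric bases.** Consider $y^2=x^3+a_2x^2+a_4x+a_6$ with $\Omega=dt\wedge du\wedge dx/y$. Label a toric curve of the base by the primitive vector $(p,q)=(\operatorname{ord}t,\operatorname{ord}u)$. A monomial $t^\alpha u^\beta$ in $a_i$, viewed as a section of $-iK_B$, has order
$$p(\alpha-i)+q(\beta-i)+i\tag{2.3}$$
along this curve. The curve has $\ell=q$. Its self-intersection is $-\eta$, where its two neighboring rays add up to $\eta\,(p,q)$. We write it as $\overset{\mathfrak g}{\eta}$ in quivers.

## 3. Flavor Lattices and Monodromy

The monodromy fixes $M$ pointwise. When $M$ is large this leaves few possibilities, for the following well-known reason.

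**Lemma 2.** *Let $C\subset H$ be primitive and nondegenerate. Suppose that $h\in O(H)$ fixes $C^\perp$ pointwise and fixes no nonzero vector of $C$. Then $\det C$ divides $\det(1-h|_C)$. If $C$ is definite of rank at most two, then $(C,h)$ is $(\langle\pm2\rangle,-1)$, $(\pm Q_4,-1)$, or $\pm Q_3$ with a rotation of order three.*

*Proof.* Since $H$ is unimodular, $h$ acts trivially on $C^*/C$. Hence $(1-h)C^*\subset C$, which gives the divisibility. A plane rotation of order $2,3,4,6$ has $\det(1-h)=4,3,2,1$. The only even positive definite binary lattices of determinant at most 4 are $Q_3$ and $Q_4$. ∎

**Finite monodromy.** Suppose that $S$ is admissible and $\gamma$ has finite order. After a base change $u=s^n$ there is a smooth family $\mathcal S\to\Delta_s$ with central fiber $S_0$ [23]. Write $\omega=s^{-m}\omega_{\mathcal S}$, where $\omega_{\mathcal S}$ generates the relative canonical sheaf, and put $\theta=m/n$. The period $\omega_0$ of $S_0$ is an eigenvector of $\gamma$ with eigenvalue $\zeta=e^{\pm2\pi i\theta}$.

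**Lemma 3.** *One has $0\le\theta<1$. If $\zeta=1$, then $d=0$.*

*Proof.* Let $E$ be a divisor over $u=0$. Let $E'$ be a divisor above it, with log discrepancy $A(E')$ over $\mathcal S$. Up to a constant, $\Omega=s^{n-1-m}\omega_{\mathcal S}\wedge ds$. The Hurwitz formula gives the weight of $E$, in the sense of [26], as
$$\frac{1+\operatorname{ord}_E\Omega}{\operatorname{ord}_Eu}=1-\theta+\frac{A(E')-\operatorname{ord}_{E'}s}{n\operatorname{ord}_{E'}s}.\tag{3.1}$$
As $S_0$ is smooth, the last term is nonnegative and vanishes only for $E'=S_0$. The left side is always positive, and it is at most 1 for crepant $E$. So $0\le\theta<1$. If $\theta=0$, only the image of $S_0$ can be crepant. ∎

**Vinberg orbifolds.** Let $V$ be $V_3$ or $V_4$, and let $n=3$ or $2$ respectively. There is an automorphism $\sigma$ of $V$ that acts trivially on the Néron–Severi lattice and as a rotation of order $n$ on the transcendental lattice [11]. On $V_3$ it fixes six curves and nine isolated points. On $V_4$ it fixes ten curves [12].

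A copy of $Q_3$ or $Q_4$ in $II_{2,18}$ is primitive, because neither lattice has a proper even overlattice. We can identify $U\oplus II_{2,18}$ with $H^2(V,\mathbb Z)$ so that this copy is the transcendental lattice and $U$ is spanned by a fiber and a section.

Let $P(s)$ be an arc in the period domain of $II_{2,18}$ that starts at the period of $V$ and intertwines $\sigma$ with a rotation of $s$ of order $n$. Pulling back the Kuranishi family of $V$ gives a smooth family $\mathcal S$ of elliptic K3 surfaces with a $\mathbb Z_n$-action. Its Weierstrass model is projective, so $\mathcal S/\mathbb Z_n$ defines a K3 surface over $K$, with $u=s^n$. We call it a *Vinberg orbifold*.

**Lemma 4.** *Vinberg orbifolds are admissible. Their crepant divisors are as follows.*

| $V$ | $\theta$ | multiplicity 1 | multiplicity 2 | multiplicity 3 | $(d,\hat\kappa_{\mathscr R})$ |
|---|---|---|---|---|---|
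| $V_4$ | $1/2$ | 10 | 1 | 0 | $(10,12)$ |
| $V_3$ | $2/3$ | 15 | 6 | 1 | $(21,30)$ |
| $V_3$ | $1/3$ | 6 | 0 | 0 | $(5,6)$ |

*Proof.* Let $s$ have weight 1 and $\omega_{\mathcal S}$ weight $m$, with $0<m<n$, and put $\omega=s^{-m}\omega_{\mathcal S}$. In linearizing coordinates $(z_1,z_2,s)$ the weights are $(0,m,1)$ along a fixed curve and $(2m,2m,1)$ at an isolated fixed point.

The quotient is locally toric, with lattice generated by $\mathbb Z^3$ and $\frac1n$ times the weight vector. The divisor of a primitive vector $(e_1,e_2,e_3)$ in the positive octant has
$$1+\operatorname{ord}\Omega=e_1+e_2+(n-m)e_3,\qquad \operatorname{ord}u=ne_3.$$
So $\Omega$ is holomorphic on a toric resolution, and it vanishes along every divisor that is exceptional over this resolution. It remains to solve $e_1+e_2+(n-m)e_3=1$ with $e_3>0$.

- For $n=2$ the solutions are $(0,0,1)$, which is $V/\sigma$, and $\frac12(0,1,1)$ for each fixed curve.
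- For $n=3$ and $m=2$ they are $(0,0,1)$, the vectors $\frac13(0,2,1)$ and $\frac13(0,1,2)$ for each fixed curve, and $\frac13(1,1,1)$ for each isolated point.
- For $n=3$ and $m=1$ the only solution is $\frac13(0,1,1)$ for each fixed curve.

Now apply (2.2). ∎

The same count gives $(d,\hat\kappa_{\mathscr R})=(N,N+2)$ for any non-symplectic involution with $N$ fixed curves.

**Proof of Theorem A: necessity.** Suppose that $d\geq1$ and $T$ has no nonzero null vector. By Meyer's theorem $\operatorname{rk}T\le4$. The monodromy is quasi-unipotent, and an anisotropic space has no nonzero nilpotent skew-adjoint endomorphism. So $\gamma$ has finite order, and $\zeta\neq1$ by Lemma 3.

The roots in $T\cap\omega_0^\perp$ form a finite root system. Compose $\gamma$ with an element of its Weyl group so that a system of positive roots is preserved. The result has finite order and fixes $M$. It is nontrivial, since it still multiplies $\omega_0$ by $\zeta$. Let $h$ be a power of it of prime order $p$, and let $C\subset T$ be the orthogonal complement of the fixed lattice of $h$.

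Suppose that $h\omega_0=\omega_0$. Then $C$ is negative definite of rank at most two, so it is spanned by roots by Lemma 2. The sum of the positive roots in $C$ is a nonzero fixed vector of $C$, which is impossible.

Hence $\omega_0\in C_{\mathbb C}$, and $C$ has signature $(2,\operatorname{rk}C-2)$. If $\operatorname{rk}C=2$, Lemma 2 gives $C\cong Q_3$ or $Q_4$, as required.

Otherwise $C$ is indefinite of rank 3 or 4, and $|\det C|$ is a power of $p$ by Lemma 2. At every other prime $C$ is even and unimodular of rank at least 3, hence isotropic. In rank 3, Hilbert reciprocity makes it isotropic at $p$ too. In rank 4, anisotropy at $p$ would make $\det C=p^a$ a square in $\mathbb Q_p$, hence in $\mathbb Q$. Then $C_{\mathbb Q}$ would be similar to the norm form of a quaternion algebra ramified at one place only, which is impossible. By the Hasse–Minkowski theorem $C$ has a null vector, a contradiction.

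**Proof of Theorem A: sufficiency.** Suppose first that $T$ has a null vector. The moduli space of $(U\oplus W)$-polarized K3 surfaces then has a nonempty Baily–Borel boundary. Join a boundary point by an irreducible curve to a point whose Néron–Severi lattice is exactly $U\oplus W$.

After a finite base change, the germ of this curve at the boundary gives a K3 surface over $K$ with Picard lattice $U\oplus W$ and a Kulikov model of Type II or III [23]. That model is smooth, has trivial canonical class, and has a reducible central fiber. So the surface is admissible with $d\geq1$. Now use (F1) and Lemma 1.

Suppose next that $T$ contains $Q\cong Q_3$ or $Q_4$, with period $\omega_0\in Q_{\mathbb C}$. Choose a very general $z\in(T\cap Q^\perp)_{\mathbb C}$ and an integer $0<m<n$. The arc
$$P(s)=\omega_0+s^mz-\frac{s^{2m}\,z^2}{2\,\omega_0\cdot\bar\omega_0}\,\bar\omega_0\tag{3.2}$$
is equivariant, and the integral classes orthogonal to it are exactly those of $U\oplus W$. It defines a Vinberg orbifold with flavor lattice $W$ and $\theta=m/n$. Lemmas 4 and 1 complete the proof. ∎

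For $\operatorname{rk}W\le15$ the condition always holds, by Meyer's theorem. It can fail in rank 16. For example, $Q_3(2)\oplus Q_3(-4)$ embeds primitively in $II_{2,18}$ [27], and it has no nonzero vector of norm 0 or 2.

## 4. Flavor Rank 18: Two T-Hexalities and a Thirteenfold Duality

In this section we prove Theorem B. We first find the threefolds and count their fibrations, and then derive the quivers.

**The three threefolds.** If $\operatorname{rk}W=18$, then $T$ is positive definite of rank two. The period is constant and $\gamma$ acts on $T$ as a rotation, which is nontrivial by Lemma 3. By Lemma 2 and (F2), $S$ is the generic fiber of
$$(V_3\times\Delta_s)/\mathbb Z_3\quad\text{with }\theta=\tfrac13\text{ or }\tfrac23,\qquad\text{or}\qquad (V_4\times\Delta_s)/\mathbb Z_2 .$$
Lemma 4 shows that all three are admissible and gives their invariants.

**Their fibrations.** Since $\sigma$ acts trivially on $\mathrm{NS}(V)$, the genus-one fibrations of $S$ are those of $V$. A fiber class $F$ with $F\cdot\mathrm{NS}(V)=e\mathbb Z$ gives an isotropic element $F/e$ of order $e$ in the discriminant form. The discriminant forms of $Q_3$ and $Q_4$ have no nonzero isotropic element. So $e=1$, and there is a section.

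Nishiyama [13] showed that $V_3$ has 6 frame lattices and $V_4$ has 13. Two fibrations with isometric frames differ by an automorphism of $S$, as follows (compare [15]). After composing with the Weyl group of the frame, the resulting isometry of $\mathrm{NS}(V)$ preserves the ample cone. Every isometry of the discriminant form of $Q_3$ or $Q_4$ is induced by a rotation. The Torelli theorem therefore gives an automorphism of $V$, and it commutes with $\sigma$.

By Lemma 1 there are exactly $6+6+13=25$ LSTs, in three T-duality classes.

**The two hexalities.** At $v=1$, the equations below are the six fibrations of $V_3$ found in [14], up to changes of coordinates.

| no. | roots of $W$ | Mordell–Weil group | $y^2=$ |
|---|---|---|---|
| 1 | $E_8^2A_2$ | $0$ | $x^3+v^2t^5(t-1)^2$ |
| 2 | $D_{16}A_2$ | $\mathbb Z_2$ | $x^3+(t^3+2v^2)x^2+v^4x$ |
| 3 | $E_6^3$ | $\mathbb Z_3$ | $x^3+v^2t^4(t-1)^4$ |
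| 4 | $D_7A_{11}$ | $\mathbb Z_4$ | $x^3+(2t^3+v^2)x^2+t^6x$ |
| 5 | $A_{17}$ | $\mathbb Z\oplus\mathbb Z_3$ | $x^3+(t^2x+v^2)^2$ |
| 6 | $D_{10}E_7$ | $\mathbb Z\oplus\mathbb Z_2$ | $x^3+t^3x^2+v^2t^3x$ |

In each case $v$ can be removed by rescaling $(t,x,y)$ with powers of $v^{1/3}$. This produces a factor $v^{-1/3}$ in $dt\wedge dx/y$. The associated automorphism of order three preserves the zero section and each reducible fiber. There is no $D_4$ fiber and the Mordell–Weil rank is at most one, so it acts trivially on $\mathrm{NS}(V_3)$. Hence $v=u$ gives the threefold with $\theta=1/3$, and $v=u^2$ gives the one with $\theta=2/3$.

For nos. 1 and 3 one blows up the points where $g$ vanishes to order at least 6. For the other four one applies (2.3), with the result recorded in the appendix. In the table, a node followed by $\langle\cdots\rangle$ carries the listed legs, each read outward.

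| no. | $v=u$, with $(d,\hat\kappa_{\mathscr R})=(5,6)$ | $v=u^2$, with $(d,\hat\kappa_{\mathscr R})=(21,30)$ |
|---|---|---|
| 1 | $[\mathfrak e_8]\,1\,2\,\underset{[\mathfrak{su}_3]}{\overset{\mathfrak{su}_2}2}\,2\,1\,[\mathfrak e_8]$ | $\overset{\mathfrak f_4}5\,\big\langle(1\,\overset{\mathfrak g_2}3\,\overset{\mathfrak{su}_2}2\,2\,1\,[\mathfrak e_8])^{\times2},\ 1\,[\mathfrak{su}_3]\big\rangle$ |
| 2 | $[\mathfrak{so}_{32}]\,\overset{\mathfrak{sp}_4}1\,1\,[\mathfrak{su}_3]$ | $[\mathfrak{so}_{32}]\,\overset{\mathfrak{sp}_8}1\,\overset{\mathfrak{so}_{16}}4\,1\,2\,\overset{\mathfrak{su}_2}2\,[\mathfrak{su}_3]$ |
| 3 | $\overset{\mathfrak{su}_3}3\,\big\langle(1\,[\mathfrak e_6])^{\times3}\big\rangle$ | $\overset{\mathfrak e_6}6\,\big\langle(1\,\overset{\mathfrak{su}_3}3\,1\,[\mathfrak e_6])^{\times3}\big\rangle$ |
| 4 | $[\mathfrak{so}_{14}]\,\overset{\mathfrak{sp}_1}1\,\overset{\mathfrak{su}_4}1\,[\mathfrak{su}_{12}]$ | $[\mathfrak{so}_{14}]\,\overset{\mathfrak{sp}_2}1\,\overset{\mathfrak{so}_{10}}4\,1\,\overset{\mathfrak{su}_4}2\,\overset{\mathfrak{su}_8}2\,[\mathfrak{su}_{12}]$ |
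| 5 | $[\mathfrak{su}_{18}]\,\overset{\mathfrak{su}_6}0$ | $[\mathfrak{su}_{18}]\,\overset{\mathfrak{su}_{12}}2\,\overset{\mathfrak{su}_6}2\,1\,\overset{\mathfrak{su}_3}3$ |
| 6 | $[\mathfrak{so}_{20}]\,\overset{\mathfrak{sp}_2}1\,\overset{\mathfrak{su}_2}2\,1\,[\mathfrak e_7]$ | $[\mathfrak{so}_{20}]\,\overset{\mathfrak{sp}_4}1\,\overset{\mathfrak{so}_{12}}4\,1\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak{so}_7}3\,\overset{\mathfrak{su}_2}2\,1\,[\mathfrak e_7]$ |

Nos. 5 and 6 have a further $\mathfrak u_1$ flavor factor from the Mordell–Weil group. Each quiver already accounts for all the crepant divisors of Lemma 4, so no blow-up is missing. The right column consists of LSTs 1–6 of [1, Section 5]. This proves the proposed hexality. The left column is the second hexality.

**The thirteen theories from $V_4$.** Nine frames have finite Mordell–Weil group and only factors $A_1$, $D_{2m}$, $E_7$, $E_8$. For these the inversion $y\mapsto-y$ acts trivially on $\mathrm{NS}(V_4)$, so it equals $\sigma$. The threefold is the quadratic twist $(u^2f(t),u^3g(t))$.

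The curve $u=0$ then carries $I_0^*$. Its gauge algebra is $\mathfrak g_2$, $\mathfrak{so}_7$ or $\mathfrak{so}_8$ when the 2-torsion group has order 1, 2 or 4. Each starred fiber of $V_4$ lowers the self-intersection by one and attaches a leg:
$$E_8:\ \ \overset{\mathfrak{su}_2}2\,2\,1\,[\mathfrak e_8],\qquad E_7:\ \ \overset{\mathfrak{su}_2}2\,1\,[\mathfrak e_7],\qquad D_{2m+4}:\ \ \overset{\mathfrak{sp}_m}1\,[\mathfrak{so}_{4m+8}].$$
The $A_1$ fibers need no blow-up. The nine quivers are therefore fixed by their central nodes.

| roots of $W$ | Mordell–Weil group | central node |
|---|---|---|
| $D_{18}$; $\ E_8D_{10}$; $\ E_8^2A_1^2$ | $0$ | $\overset{\mathfrak g_2}1$; $\ \overset{\mathfrak g_2}2$; $\ \overset{\mathfrak g_2}2$ |
| $D_{16}A_1^2$; $\ D_{12}D_6$; $\ E_7D_{10}A_1$; $\ E_7^2D_4$ | $\mathbb Z_2$ | $\overset{\mathfrak{so}_7}1$; $\ \overset{\mathfrak{so}_7}2$; $\ \overset{\mathfrak{so}_7}2$; $\ \overset{\mathfrak{so}_7}3$ |
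| $D_8^2A_1^2$; $\ D_6^3$ | $\mathbb Z_2^2$ | $\overset{\mathfrak{so}_8}2$; $\ \overset{\mathfrak{so}_8}3$ |

The other four frames have roots $A_{17}A_1$, $A_{15}A_3$, $A_9^2$ and $A_{11}E_6$. The inversion acts nontrivially on them. So $\sigma$ acts on the base as $t\mapsto-t$, and the reducible fibers lie over $t=0,\infty$.

The quotient has $p_g=q=0$, so it is a rational elliptic surface. Comparing Euler numbers shows that its fibers at the two branch points are unstarred. The threefold is its pull-back under $t^2/u$. The base has rays $(0,1),(1,2),(1,1)$, along which this function has orders $-1,0,1$. We obtain
$$[\mathfrak{su}_{2a}]\,\overset{\mathfrak{su}_a}2\,1\,\overset{\mathfrak{su}_{10-a}}2\,[\mathfrak{su}_{20-2a}]\quad(a=9,8,5),\qquad [\mathfrak{su}_{12}]\,\overset{\mathfrak{su}_6}2\,1\,\overset{\mathfrak{su}_3}3\,1\,[\mathfrak e_6].$$
The last model needs one more blow-up, where $IV$ meets $IV^*$, and has an extra $\mathfrak u_1$ flavor factor.

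By (2.1) all thirteen quivers give $(10,12)$, in agreement with Lemma 4. Four frames of $V_3$ and twelve of $V_4$ are extremal. This completes the proof of Theorem B. ∎

## 5. Flavor Rank 17: A Kodaira-like Classification

We now prove Theorem C. By (2.2) and (F1) we may compute the invariants in any convenient fibration of $S$.

The lattice $T$ has signature $(2,1)$, and $\gamma$ preserves a component of its period domain. Hence $\gamma\in\{\pm1\}\times PSL_2(\mathbb R)$, where the sign is $\det\gamma$. Since $\gamma$ is quasi-unipotent, either $\pm\gamma$ is unipotent and nontrivial, or $\gamma$ has finite order. In the second case its eigenvalues are $\zeta,\bar\zeta,\det\gamma$. By Lemma 3 and integrality, $\zeta$ has order 2, 3, 4 or 6.

### 5.1. Determinant $+1$

If $\gamma$ has finite order, the complement of its fixed lattice is positive definite of rank two. By Lemma 2 and (F2), $S$ is a Vinberg orbifold. This gives $(5,6)$, $(10,12)$ and $(21,30)$. All three occur in rank 17, by (3.2).

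If $\gamma$ is unipotent, then $\log\gamma\,(x)=(x\cdot\lambda)\delta-(x\cdot\delta)\lambda$, with $\delta\in T$ primitive and null and $\lambda^2>0$. The class $\lambda\in\delta^\perp/\delta$ is integral because $H$ is unimodular. Write $\lambda^2=2k$, and let $\lambda$ be $e$ times a primitive vector.

We use the following result of Friedman and Scattone [24], in the form given in [25, Sections 4 and 7]. Consider the toroidal extension of the period domain in the direction $\lambda$. Every point of its boundary divisor is the period of a $d$-semistable Type III surface with monodromy invariant $\lambda$. This surface has $\lambda^2$ triple points. The period map of its smoothing component is locally a cyclic cover of degree $e$, branched along the boundary.

The period map of $S$ meets the boundary to order $e$, so it lifts to a transverse arc. This arc gives a Kulikov model with the same variation of Hodge structure as $S$. The classes in $M$ extend to line bundles on it, so it has a generic fiber over $K$, which is $S$ by (F2).

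The central fiber is reduced. Its dual complex is a sphere with $2k$ triangles, hence $k+2$ vertices. This is the row $\mathrm I_k$. Every $k$ occurs, with $T=U\oplus\langle2k\rangle$.

### 5.2. Determinant $-1$: six lattices

Now $\gamma$ fixes no nonzero vector of $T$. By Lemma 2, $\det T$ divides 8 if $-\gamma$ is unipotent. It divides $6,4,2$ if $\zeta$ has order $3,4,6$.

Such a lattice is isotropic. If $|\det T|$ is a power of two, this follows from reciprocity as in Section 3. If $|\det T|=6$, then $T\otimes\mathbb Z_2$ is the sum of an even unimodular plane and $\langle2\epsilon\rangle$ for a unit $\epsilon$. The plane represents $-2\epsilon$, so $T$ is isotropic at 2, and reciprocity applies again.

Choose a basis $\delta,\lambda,\mu$ of $T$ in which $\delta$ is null and $\delta,\lambda$ span $\delta^\perp$. Then $|\det T|=(\delta\cdot\mu)^2\lambda^2$. If $\delta\cdot\mu=1$, we get $T_n=U\oplus\langle2n\rangle$ with $n\le4$.

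Otherwise $\delta\cdot\mu=\lambda^2=2$. Adding multiples of $\delta$ to $\lambda$, and of $\delta,\lambda$ to $\mu$, reduces $(\lambda\cdot\mu,\mu^2)$ to $(0,0)$, $(1,0)$ or $(1,2)$. The case $(1,0)$ is $T_4$. The other two are
$$T'=U(2)\oplus\langle2\rangle,\qquad T''=\begin{pmatrix}0&0&2\\0&2&1\\2&1&2\end{pmatrix}.$$
For these two lattices, $\gamma$ can have finite order only if $\gamma=-1$. This is impossible for $T''$, whose discriminant group is $\mathbb Z_8$.

The lattice $M$ is determined by its signature and discriminant form [27, Corollary 1.13.3]. By (F1) we may therefore use the following fibrations. We divide $a_i$ by $t^i$ throughout, so that $\omega=\frac{dt}t\wedge\frac{dx}y$ and $\alpha$ replaces $\alpha-i$ in (2.3).

**The lattices $T_n$.** Take $W=E_8^2\oplus\langle-2n\rangle$. With the two $II^*$ fibers at $t=0,\infty$ the equation is
$$y^2=x^3+ax+b+t+c/t,\qquad a,b,c\in K.\tag{5.1}$$
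Its period in $U\oplus U$ is a pair $(\tau_1,\tau_2)$. The invariants $J_i=j(\tau_i)/1728$ satisfy [28]
$$J_1J_2=-\frac{a^3}{27c},\qquad (1-J_1)(1-J_2)=\frac{b^2}{4c}.\tag{5.2}$$
As $\gamma$ has determinant $-1$ on $U\oplus U$, it exchanges the two rulings of the period quadric. So the monodromy exchanges $J_1$ and $J_2$. They therefore have the same valuation and the same limit.

**The lattice $T'$.** Take for $W$ the index two overlattice of $E_7^2\oplus A_1^3$ whose glue vector involves both $E_7$ factors and two $A_1$ factors. Then $U\oplus W$ is the 2-elementary hyperbolic lattice of rank 19 and discriminant 8.

If the period is constant, then $\gamma=-1$ is induced by an involution with fixed lattice $M$. Such an involution has nine fixed curves [27]. The remark after Lemma 4 gives $(9,11)$, and this also shows that the entry occurs.

If the period varies, then $\overline M=M$. The two $III^*$ fibers and the 2-torsion section give $y^2=x(x^2+2ax+a_4)$, where $a\in K$ and $a_4$ is a combination of $t,1,t^{-1}$. The zeros of $a_4$ give two $A_1$ fibers. The third is a double zero of $a_4-a^2$, which we place at $t=-1$. Thus
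$$y^2=x\Big((x+a)^2+b\,\frac{(t+1)^2}t\Big).\tag{5.3}$$

**The lattice $T''$.** Take for $W$ the sum of $E_8$ and the index two overlattice of $E_7\oplus A_1\oplus\langle-8\rangle$ whose glue vector involves all three summands. Its discriminant group has a generator of norm $-5/8$. That of $T''$ has a generator of norm $-3/8$, whose triple has norm $5/8$ modulo 2, as required.

We place the fibers $II^*$, $III^*$ and $A_1$ at $t=\infty,0,-1$, with the last singular point at $x=0$:
$$y^2=x^3+2ax^2+\beta x\,\frac{t+1}t+b\,\frac{(t+1)^2}t,\qquad \beta b\neq0.$$
The Mordell–Weil generator has height $2=4-\frac32-\frac12$. So it is disjoint from the zero section and has $x=(t+1)L$, with $L=pt+r$. The order of $y^2$ at infinity is even, which forces $p\neq0$. A simple pole at $t=0$ is impossible, which forces $\beta r+b=0$. Then
$$p\,y^2=(t+1)^2\big(L^4+(p-r)L^3+2apL^2+\beta p^2\big).$$
The quartic has a nonzero constant term and no linear term. It is therefore a square exactly when $p=r$ and $\beta=a^2$. Hence
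$$y^2=x(x+a)^2+\frac{a^2x}t+b\,\frac{(t+1)^2}t,\tag{5.4}$$
and the section is defined over $K$ exactly when $b$ is a square.

### 5.3. The sporadic types

Suppose that $J_1,J_2$ are bounded in (5.1). Rescale so that $k=\nu(c)$ lies in $[0,12)$. By (5.2), $\nu(a)\geq k/3$ and $\nu(b)\geq k/2$. Rescaling by powers of $u^{k/12}$ produces a family whose limit is a Weierstrass K3 surface. So $\zeta=e^{\pm2\pi ik/12}$, and $k\in\{2,3,4,6,8,9,10\}$.

By (2.3), the orders along the curve $(p,q)$ are
$$\operatorname{ord}f=(\nu(a)-4)q+4,\qquad \operatorname{ord}g=\min(p,kq-p)-6(q-1).$$
The toric curves of the base are those with $\operatorname{ord}g\geq0$, and $\operatorname{ord}f\geq0$ holds on all of them. In particular $\theta=k/12$.

The orders $1,\dots,5$ of $g$ give the fibers $II,IV,I_0^*,IV^*,II^*$. The fibers $IV$ and $IV^*$ are non-split, because the leading coefficient of $g$ has odd order at an end of the curve. On the $I_0^*$ curves the cubic is totally ramified at an end, so the algebra is $\mathfrak g_2$. The chains are listed below, with $[\mathfrak e_8]$ understood at both ends. The dots denote reflection in the last node shown.

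| $k$ | toric chain | $(d,\hat\kappa_{\mathscr R})$ of the chain |
|---|---|---|
| 2 | $1\,2\,1$ | $(2,3)$ |
| 3 | $1\,2\,2\,1$ | $(3,4)$ |
| 4 | $1\,2\,\overset{\mathfrak{su}_2}2\cdots$ | $(5,6)$ |
| 6 | $1\,2\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak g_2}2\cdots$ | $(10,12)$ |
| 8 | $1\,2\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak g_2}3\,1\,\overset{\mathfrak f_4}4\cdots$ | $(20,29)$ |
| 9 | $1\,2\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak g_2}3\,1\,\overset{\mathfrak f_4}5\,1\,\overset{\mathfrak g_2}3\cdots$ | $(30,52)$ |
| 10 | $1\,2\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak g_2}3\,1\,\overset{\mathfrak f_4}5\,1\,\overset{\mathfrak g_2}3\,\overset{\mathfrak{su}_2}2\,2\,1\,\overset{\mathfrak e_8}{(10)}\cdots$ | $(50,120)$ |

A remaining $(4,6)$ point must be an interior zero of the leading coefficient of $g$. Such zeros occur only on the central curve, and they are at most double. So only $k=8,10$ can need further blow-ups.

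In these two cases $\nu(a)>k/3$, so both $J_i$ tend to 0 and the zero is indeed double. In a suitable local coordinate $z$, we have $f=a$ and $g=u^{k/2}(z^2+\beta(u))$. By (5.2),
$$\nu(\beta)=\nu\Big(\frac{b^2}{4c}-1\Big)\geq\nu(J_1)=\frac{3\nu(a)-k}2.$$

For $k=8$ this is a $(4,6)$ point exactly when $\nu(a)\geq4$. One blow-up then adds a curve with $\ell=1$ and no gauge algebra, giving $(21,30)$.

For $k=10$ it is always a $(4,6)$ point. Two blow-ups are needed, with $\ell=1$ and $\ell=2$. Near the intersection of the new curves, put $z=rz'$ and $u=r^2z'$. Then $f=a/u^4$ and $g=z'+\beta/u$, so the threefold is smooth there. Neither curve carries a gauge algebra, and we obtain $(52,123)$.

Next suppose that $\nu(b)\le2\nu(a)$ in (5.3). Rescaling to $b=1$ gives a K3 limit. So $\gamma=-1$, and we may take $\nu(b)=2$. The curves $(p,1)$ with $|p|\le2$ give
$$[\mathfrak e_7]\,1\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak{so}_7}2\,\overset{\mathfrak{su}_2}2\,1\,[\mathfrak e_7],$$
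with invariants $(9,11)$. There is a $(4,6)$ point exactly when $\nu(a)\geq2$. It lies at $t=-1$, and blowing it up gives $(10,12)$.

In (5.4), the inequality $\nu(b)\le3\nu(a)$ would likewise give finite monodromy, which we have excluded.

**Existence.** In (5.1), take $(a,b,c)=(0,2u^j,u^{2j})$ with $j=1,5$, or $(a,b,c)=(-3u^j,0,u^{3j})$ with $j=1,3$. Besides $E_8^2$, the geometric frames contain $A_2$ or $A_1^2$. So the flavor rank is at least 17, and Theorem B excludes 18. These examples realize $\mathrm{II}$, $\mathrm{II}^*$, $\mathrm{III}$ and $\mathrm{III}^*$.

For $(20,29)$, take the point of the modular curve $X_0(3)$ at which $J_1$ and $J_2$ both have a simple zero. Let $\sqrt u$ be a local coordinate there that is odd under the Fricke involution. With $c=u^8$, equation (5.2) has a solution $a,b\in K$ with $\nu(a)=3$.

The geometric Mordell–Weil group has rank one, and the transcendental lattice is $T_3$. The generator is defined over $K$ either on this surface or on its quadratic twist. On the twist $\zeta$ has order 6, which in flavor rank 17 requires $|\det T|=2$. So the surface itself has flavor rank 17.

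### 5.4. The starred series

In all remaining cases the equation can be written as
$$\epsilon y^2=x(x+1)^2+R(x)+tL_1(x)+u^kL_2(x)/t,\qquad k\geq1,\quad\epsilon\in\{1,u\}.\tag{5.5}$$
Here $R,L_1,L_2\in\mathbb C\{u\}[x]$ have degree at most one, and $\nu(R)\geq k/2$. Each $L_i$ is either a unit independent of $x$, or congruent modulo $u$ to a nonzero multiple of $x$. The three normal forms reduce to (5.5) as follows.

- In (5.1), let $\nu(J_1)=\nu(J_2)=-k/2$. Up to a quadratic twist, (5.2) gives $\nu(a)=\nu(b)=0$, $\nu(c)=k$ and $\nu(4a^3+27b^2)\geq k/2$. Now rescale and shift $x$.
- In (5.3), put $h=b/a^2$ and rescale $x,t$. The right side becomes $x\big((x+1)^2+2h+t+h^2/t\big)$, and $k=2\nu(h)$.
- In (5.4), put $h=b/a^3$. The right side becomes $x(x+1)^2+2h+t+h(x+h)/t$, and $k=\nu(h)$.

Suppose that $\epsilon=1$. The torus $|t|=|u|^{k/2}$, $|x+1|=\frac12$ then lifts to a monodromy-invariant cycle. By the residue theorem, its period tends to a nonzero constant. Its projection to $T_{\mathbb Q}$ would be a nonzero fixed vector. Hence $\epsilon=u$.

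On a curve $(p,q)$ with $0<p<kq$, the cubic in (5.5) reduces to $x(x+1)^2$. On the two end curves $(0,1)$ and $(k,1)$ it reduces to $x(x+1)^2+z$ or $x((x+1)^2+z)$, where $z$ is a coordinate on the curve. It never has a triple root. So by (2.3), a curve in this range belongs to the base exactly when $q\le2$, and it has no interior $(4,6)$ point.

The discriminant of the cubic has order $\min(p,kq-p)$. We count the contributions to $(d+1,\hat\kappa_{\mathscr R})$.

- The curve $(j,1)$ with $0<j<k$ carries $I^*_{n_j}$, where $n_j=\min(j,k-j)$. The leading coefficient of the discriminant has odd order at $z=0$, so the algebra is $\mathfrak{so}_{2n_j+7}$. It contributes $(n_j+4,\ 2n_j+5)$.
- The curve $(2j+1,2)$ with $0\le j<k$ carries $I_{2m_j+1}$, where $m_j=\min(j,k-1-j)$. The twist by $u$ makes it non-split, so the algebra is $\mathfrak{sp}_{m_j}$. It contributes $(m_j+1,\ 2m_j+2)$.
- Beyond an end curve the term containing $L_i$ dominates. Together with the end curve, (2.3) gives $\overset{\mathfrak g_2}3\,\overset{\mathfrak{su}_2}2\,2\,1\,[\mathfrak e_8]$ if $L_i$ is a unit, and $\overset{\mathfrak{so}_7}3\,\overset{\mathfrak{su}_2}2\,1\,[\mathfrak e_7]$ otherwise. Both contribute $(7,8)$.

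Since $\sum n_j+\sum m_j=\lfloor k^2/4\rfloor+\lfloor(k-1)^2/4\rfloor=k(k-1)/2$, we find
$$d=13+4(k-1)+k+\frac{k(k-1)}2=\frac{(k+3)(k+6)}2,$$
$$\hat\kappa_{\mathscr R}=16+5(k-1)+2k+k(k-1)=k^2+6k+11.$$
For (5.1) and (5.4) we already know that $\gamma$ has infinite order. For (5.3), the value $\gamma=-1$ would allow only one crepant divisor of multiplicity 2, by (3.1), whereas here there are several.

Finally, every $k$ occurs. For even $k$, take (5.3) with $a=u$ and $b=u^{2+k/2}$. Its $A_1$ fibers are defined over $K$ by Hensel's lemma. For odd $k$, take (5.4) with $a=u$ and $b=u^{k+3}$, which is a square. The flavor rank is at least 17 in both cases, and Theorem B excludes 18. This completes the proof of Theorem C. ∎

**Exceptional gauge algebras.** A gauge factor $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak e_8$ gives a component of $X_0$ of multiplicity at least 3. In the computations above, such components occur only in types $\mathrm{IV}^*$, $\mathrm{III}^*$ and $\mathrm{II}^*$. An LST with such a factor therefore has flavor rank at most 16, unless $d\in\{20,21,30,52\}$.

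## Appendix A. Toric Data for the Two Hexalities

The table lists the primitive vectors $(p,q)$ with $q>0$ on which (2.3) is nonnegative for all monomials of the equations in Section 4. They are ordered from $t=\infty$ to $t=0$. The superscripts $s$, $ss$ and $ns$ mean split, semi-split and non-split.

| no. | $v$ | rays | Kodaira fibers |
|---|---|---|---|
| 2 | $u$ | $(0,1),(1,1)$ | $I_8^{ns},\ I_1$ |
| 2 | $u^2$ | $(0,1),(1,1),(4,3),(3,2),(2,1)$ | $I_{16}^{ns},\ I_4^{*s},\ I_0,\ I_1,\ I_2$ |
| 4 | $u$ | $(0,1),(1,1)$ | $I_2,\ I_4^s$ |
| 4 | $u^2$ | $(0,1),(1,1),(4,3),(3,2),(2,1)$ | $I_4^{ns},\ I_1^{*s},\ I_0,\ I_4^s,\ I_8^s$ |
| 5 | $u$ | $(0,1)$ | $I_6^s$ |
| 5 | $u^2$ | $(0,1),(1,2),(2,3),(1,1)$ | $I_{12}^s,\ I_6^s,\ I_0,\ IV^s$ |
| 6 | $u$ | $(0,1),(1,1),(2,1)$ | $I_4^{ns},\ III,\ I_0$ |
| 6 | $u^2$ | $(0,1),(1,1),(4,3),(3,2),(2,1),(3,1),(4,1)$ | $I_8^{ns},\ I_2^{*s},\ I_0,\ III,\ I_0^{*ss},\ III,\ I_0$ |
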